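\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cJ}{\mathcal{J}}
\begin{document}

\title{Survival of the Band Gap through the Band Insulator--Superfluid Transition\\ of Multiband Fermi Gases beyond Mean Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-component Fermi gases in which attraction turns a band insulator into a superfluid. Mean field theory and simulations indicate that the one-particle gap stays open at this transition. For particle-hole symmetric bands we prove more: the gap never falls below the bare band gap. The bound is sharp and holds for any bandwidth, dimension and system size. It allows pairing and repulsion of any strength and range with positive semidefinite kernels, together with Hubbard attraction in each orbital. We also bound the spin susceptibility at every temperature, and exclude an orbital ordered insulator found in mean field theory. For a nearest-neighbor model in this class we prove, in two or more dimensions, a fully gapped insulator at weak coupling and superfluid long-range order at strong coupling. This model thus has a quantum phase transition at which only the gap to bosonic excitations closes. For asymmetric bands we obtain a weaker bound, valid when the bands are narrow.
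\end{abstract}
\maketitle

\section{Introduction}

Feshbach resonances~\cite{Regal} and optical lattices~\cite{Greiner} allow the attraction between fermions to be made comparable to a band gap. Chin {\it et al.}~\cite{Chin} reached this regime with two fermions per site, and found that superfluid coherence disappears as the lattice is deepened. At this filling the free gas is a band insulator, so there is no Fermi surface from which pairing could start.

The transition has been analyzed by mean field and large-$N$ methods~\cite{NP,ZH,MNS,BP}. Watanabe and Imada~\cite{WI} treated a multiband model that retains only pairs of zero total momentum. They found that a large one-particle gap remains while the order parameter grows from zero, and identified the transition as a Bose-Einstein condensation (BEC) of bound pairs. A field theory~\cite{NT} and quantum Monte Carlo studies of related models~\cite{Loh,Hazra} support this picture. With interactions of finite range, however, the fermions couple to critical pair fluctuations, and a proof must control this coupling.

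The rigorous results we know of apply away from the transition. A free gap is stable under weak interactions~\cite{DS,Hastings}. Rayudu {\it et al.}~\cite{LYF} proved a Lee-Yang theorem for a class of interacting fermions, and a gap $h/8$ in a field $h$. That gap applies to all excitations, so no transition occurs in their class at $h>0$. Grover~\cite{Grover} proved a spin gap in the attractive Hubbard model when the attraction is large compared with the hopping. Superfluid order of fermions with strong pair hopping was proved by Koma~\cite{Koma}. An insulator-superfluid transition was proved for hard-core bosons by Aizenman {\it et al.}~\cite{ALSSY}, in a model with no unpaired fermions.

In this paper we prove a bound that holds on both sides of the transition and at the critical point. If the bands are particle-hole symmetric with gap $2m$, every state of spin imbalance $M$ lies at least $m|M|$ above the ground state, whatever the coupling. The constant cannot be improved. The class of models contains the two-orbital model of Ref.~\cite{WI} in its band insulating regime, and its versions with finite-range pairing.

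The proof uses two known ideas. Vafa and Witten~\cite{VW} bounded quark propagators in each background field and averaged with a positive weight. Lee-Yang theory~\cite{LY,LYF} locates the zeros of interacting partition functions. We apply the second to one half of the orbitals in a fixed history of the pair field. The other half supplies the complex conjugate, as in Lieb's spin reflection positivity~\cite{Lieb89}. Averaging over histories then preserves the fermion gap, although it need not preserve the pair gap.

Section~\ref{sec:gap} derives the bound and its consequences. Section~\ref{sec:trans} proves that the transition occurs in a nearest-neighbor model. Section~\ref{sec:asym} treats asymmetric bands, and Sec.~\ref{sec:sum} collects the results and the open problems.

\section{One-Particle Gap at Arbitrary Coupling}\label{sec:gap}

\subsection{Model}

Each of $N_{\rm s}$ sites $r$ carries $2N$ orbitals, with operators $a_{x\sigma}$ and $b_{x\sigma}$. Here $x=(r,i)$ with $i=1,\dots,N$, so that $x$ takes $n=NN_{\rm s}$ values. The Hamiltonian, with the chemical potential included, is $H=H_0+H_U+H_V+H_W$. The band term is
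\begin{equation}
H_0=\sum_{xy\sigma}h^\sigma_{xy}\,(a^\dagger_{x\sigma}a_{y\sigma}-b^\dagger_{x\sigma}b_{y\sigma}),
\end{equation}
with Hermitian $h^\sigma$. We assume that there is a diagonal matrix $\eta$ of signs $\eta_x=\pm1$ such that
\begin{equation}
g^\sigma\equiv\tfrac12(\eta h^\sigma+h^\sigma\eta)\ge m>0. \label{eq:cond}
\end{equation}
For $\eta=1$, the $a$ orbitals form conduction bands above $m$ and the $b$ orbitals form valence bands below $-m$. In general, hopping between orbitals of opposite $\eta_x$ is unrestricted. Translation invariance is not needed.

We define
\[
P_r=\sum_i(a_{ri\downarrow}a_{ri\uparrow}+b_{ri\downarrow}b_{ri\uparrow}),\qquad
P_r^\dagger=X_r+iY_r,\qquad
\rho_{x\sigma}=n^a_{x\sigma}+n^b_{x\sigma}-1,
\]
with $X_r$ and $Y_r$ Hermitian. Together with $Z_r=\frac12\sum_{i\sigma}\rho_{ri\sigma}$ they obey the commutation relations of a spin. The interactions are
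\begin{align}
H_U&=-\sum_{rr'}U_{rr'}(X_rX_{r'}+Y_rY_{r'})=-\sum_{rr'}U_{rr'}P^\dagger_rP_{r'}+\sum_rU_{rr}Z_r,\\
H_V&=-\sum_x\sum_{c=a,b}V_x\,(n^c_{x\uparrow}-\tfrac12)(n^c_{x\downarrow}-\tfrac12),\\
H_W&=\tfrac12\sum_{x\sigma,y\sigma'}W_{x\sigma,y\sigma'}\,\rho_{x\sigma}\rho_{y\sigma'}.
\end{align}
The matrices $U$ and $W$ are real and positive semidefinite, and $V_x\ge0$. The choice $U_{rr'}=U/N_{\rm s}$ is the zero-momentum pairing of Ref.~\cite{WI}. The choice $U_{rr'}=U\delta_{rr'}$ retains pairs of every momentum.

The conserved quantities are $M=N_\uparrow-N_\downarrow$ and $Q=N_\uparrow+N_\downarrow-2n$. The band insulator has $Q=0$. Let $E(M)$ be the lowest energy at given $M$ over all particle numbers, and let $E_0$ be the ground state energy. We write $\langle\cdots\rangle$ for the Gibbs state at $T=1/\beta$.

\begin{theorem}\label{th:gap}
For every finite lattice and all such interactions, the following hold.

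(i) Some ground state has $Q=0$, and for every $M$,
\begin{equation}
E(M)-E_0\ge m|M|. \label{eq:main}
\end{equation}

(ii) If all $V_x$ vanish, then $E(M)-E_0\ge\varepsilon_1+\dots+\varepsilon_{|M|}$, where $\varepsilon_1\le\varepsilon_2\le\cdots$ are the eigenvalues of $g^\uparrow\oplus g^\downarrow$.

(iii) At every temperature,
\begin{equation}
\langle M^2\rangle\le\frac{n}{\sinh^2(\beta m/2)},\qquad
\eta_x\bigl(\langle n^a_{x\sigma}\rangle-\tfrac12\bigr)\le0\le\eta_x\bigl(\langle n^b_{x\sigma}\rangle-\tfrac12\bigr).
\label{eq:thermal}
\end{equation}
\end{theorem}

When $h^\sigma$ commutes with $\eta$, we have $g^\sigma=|h^\sigma|$, and (ii) is an equality for the free gas. The interactions $H_U$ and $H_W$ then lower none of the free thresholds.

\subsection{Auxiliary Fields and Zeros in the Spin Fugacity}

\subsubsection{Decoupling}

Decompose $U$ and $W$ into sums of matrices $uu^{\rm T}$ and $ww^{\rm T}$ with real vectors $u$ and $w$. This gives $H_U+H_W=-\frac12\sum_\alpha O_\alpha^2$, where each $O_\alpha$ is one of
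\[
\sqrt2\sum_ru_rX_r,\qquad \sqrt2\sum_ru_rY_r,\qquad i\sum_{x\sigma}w_{x\sigma}\rho_{x\sigma}.
\]
Set $\delta=\beta/\ell$, and let $\mathbb E$ be the average over independent signs $s_{\alpha l}=\pm1$. The average of $\exp(-\delta H_0+\sqrt\delta\sum_\alpha s_{\alpha l}O_\alpha)$ is $1-\delta(H_0+H_U+H_W)+O(\delta^2)$. Therefore
\begin{equation}
e^{-\beta H}=\lim_{\ell\to\infty}\mathbb E\prod_{l=1}^{\ell}\Bigl[e^{-\delta H_V}\,e^{-\delta H_0+\sqrt\delta\sum_\alpha s_{\alpha l}O_\alpha}\Bigr].
\end{equation}
Write $\rho=(n^a-\frac12)+(n^b-\frac12)$. For fixed signs the product then factorizes as $\Gamma_a\Gamma_b$, with one even operator for each family of orbitals.

Now substitute $b_{x\uparrow}\to b^\dagger_{x\uparrow}$ and $b_{x\downarrow}\to-b^\dagger_{x\downarrow}$. In the $b$ family this has the following effects:
\begin{itemize}
\item $-h^\sigma$ becomes $\overline{h^\sigma}$, up to a real constant in the energy;
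\item $X\to X$, $Y\to-Y$ and $n-\frac12\to-(n-\frac12)$;
\item $H_V$ is unchanged.
\end{itemize}
In the occupation basis $X$ is real and $Y$ is imaginary. Hence $\Gamma_b$ becomes $c_0\overline{\Gamma_a}$, with a constant $c_0>0$ independent of the signs. The $b$ parts of $M$ and $Q$ change sign. With $M_a$ and $Q_a$ the $a$ parts, and $F(z)=\Tr_a z^{M_a}\Gamma_a$, we obtain
\begin{equation}
\Tr z^M\Gamma_a\Gamma_b=c_0F(z)\overline{F(1/\bar z)},\qquad
\Tr e^{i\theta Q}\Gamma_a\Gamma_b=c_0\bigl|\Tr_a e^{i\theta Q_a}\Gamma_a\bigr|^2 .
\label{eq:fact}
\end{equation}
The second identity gives $\Tr e^{i\theta Q}e^{-\beta H}\ge0$ for real $\theta$. Its largest Fourier coefficient is thus the one with $Q=0$. Taking $\beta\to\infty$ shows that this sector contains a ground state.

\subsubsection{Zero-Free Annulus}

Define $\nu_{x\sigma}=n^a_{x\sigma}$ if $\eta_x=1$, and $\nu_{x\sigma}=1-n^a_{x\sigma}$ otherwise. Insert $\prod_{x\sigma}\zeta_{x\sigma l}^{\nu_{x\sigma}}$ next to the Hubbard factor in the $l$th slice of $\Gamma_a$. Call the resulting trace $F(z,\zeta)$. It is affine in each $\zeta_{x\sigma l}$, and $F(z,1)=F(z)$.

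\begin{lemma}\label{lem:LY}
For every choice of the signs, $F(z,\zeta)\ne0$ whenever all $|\zeta_{x\sigma l}|\le1$ and $e^{-\beta m}<|z|<e^{\beta m}$.
\end{lemma}

{\it Proof.} The first step adapts the free-fermion argument of Ref.~\cite{LYF} to time-dependent, non-Hermitian fields and to the twist $z$.

Take $V=0$ and introduce $\Psi_x=(a_{x\uparrow},a^\dagger_{x\downarrow})^{\rm T}$, so that $M_a=\Psi^\dagger\Psi-n$. Up to a nonzero factor, the $l$th slice is $\exp(-\delta\Psi^\dagger A_l\Psi)$ with
\[
A_l=\begin{pmatrix}h^\uparrow+i\phi_\uparrow&\Delta\\ \Delta^\dagger&-(h^\downarrow)^{\rm T}-i\phi_\downarrow\end{pmatrix}.
\]
Here $\phi_\sigma$ is real and diagonal, and $\Delta$ is complex and diagonal. With $\cJ=\operatorname{diag}(\eta,-\eta)$, the auxiliary fields cancel in the combination
\begin{equation}
\cJ A_l+A_l^\dagger\cJ=2G,\qquad G=g^\uparrow\oplus(g^\downarrow)^{\rm T}\ge m. \label{eq:diss}
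\end{equation}

Write $z=e^{\beta\omega}$ with $|{\rm Re}\,\omega|<m$, and put $B_l=e^{-\delta(A_l-\omega)}$. Define the indefinite form $[v]=v^\dagger\cJ v=|v_+|^2-|v_-|^2$. Along $\dot v=-(A_l-\omega)v$, its derivative is at most $-2(m-|{\rm Re}\,\omega|)|v|^2$. Hence $[B_lv]<[v]$ for $v\ne0$.

The operator $\nu$ is the $\Psi$ occupation number on modes with $\cJ=1$, and one minus that number on modes with $\cJ=-1$. In this decomposition let $C_l=\operatorname{diag}(\zeta_l,1)$ and $D_l=\operatorname{diag}(1,\zeta_l)$. For nonzero $\zeta$, the trace formula for free fermions gives
\[
F(z,\zeta)=\text{const}\times\Bigl(\prod_l\det D_l\Bigr)\det\Bigl(1+\prod_lC_lD_l^{-1}B_l\Bigr),
\]
where the constant is nonzero and later slices stand on the left. Apart from the constant, this is the determinant of the linear system
\[
D_lv_l=B_lC_{l-1}v_{l-1}\quad(2\le l\le\ell),\qquad D_1v_1=-B_1C_\ell v_\ell .
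\]
Both expressions are polynomials in $\zeta$, so they also agree when some $\zeta$ vanishes.

For $|\zeta|\le1$ we have $[C_lv]\le[D_lv]$. Any solution therefore satisfies
\[
[C_lv_l]\le[D_lv_l]\le[C_{l-1}v_{l-1}]
\]
cyclically in $l$, and all these inequalities must be equalities. Since $B_l$ strictly decreases the form, $C_lv_l=0$ for all $l$, and then $D_lv_l=0$. These two equations give $v_l=0$. The determinant is thus nonzero.

We next restore the Hubbard factors one at a time. Each equals a positive constant times $\kappa^{(\nu_{x\uparrow}-\nu_{x\downarrow})^2}$, with $\kappa=e^{-\delta V_x/2}\le1$. In the two corresponding variables it maps
\[
p_0+p_1\zeta_1+p_2\zeta_2+p_3\zeta_1\zeta_2\ \longmapsto\ p_0+\kappa(p_1\zeta_1+p_2\zeta_2)+p_3\zeta_1\zeta_2 .
\]
This is the ferromagnetic Ising step of Lee-Yang theory~\cite{LY}. To check it, fix $|\zeta_1|,|\zeta_2|\le1$. Let $\mathcal E$ be the filled, possibly degenerate, ellipse bounded by the curve $p_1\zeta_1e^{i\theta}+p_2\zeta_2e^{-i\theta}$.

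At $s=0$ the point $-(p_0+s^2p_3\zeta_1\zeta_2)$ lies outside $s\mathcal E$. It never meets the boundary of $s\mathcal E$ for $s\le1$, since that would be a zero of the original polynomial. It is therefore outside $\mathcal E$ at $s=1$. As $\kappa(p_1\zeta_1+p_2\zeta_2)\in\mathcal E$, the new polynomial is nonzero. $\square$

\subsubsection{Proof of Theorem \ref{th:gap}}

The sectors $M_a=\pm n$ are one-dimensional, and $\Gamma_a$ is invertible. Thus
\[
F(z)=c\,z^{-n}\prod_{j=1}^{2n}(1+z\lambda_j)
\]
with $c$ and all $\lambda_j$ nonzero. By Lemma~\ref{lem:LY}, either $|\lambda_j|\le e^{-\beta m}$ or $|\lambda_j|\ge e^{\beta m}$. Put $\mu_j=\lambda_j$ in the first case and $\mu_j=1/\bar\lambda_j$ in the second. In the second case,
\[
(1+z\lambda_j)(1+\bar\lambda_j/z)=|\lambda_j|^2(1+z\mu_j)(1+\bar\mu_j/z).
\]
Equation~(\ref{eq:fact}) now gives
\begin{equation}
\Tr z^Me^{-\beta H}=\lim_{\ell\to\infty}\mathbb E\Bigl[\Omega\prod_{j=1}^{2n}(1+z\mu_j)(1+\bar\mu_j/z)\Bigr],
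\qquad \Omega>0,\quad|\mu_j|\le e^{-\beta m}. \label{eq:rep}
\end{equation}

{\it Part (i).} Let $e_k$ be the $k$th elementary symmetric polynomial in the $\mu_j$. For $M\ge0$, the coefficient of $z^M$ in the product is $\sum_ke_{k+M}\bar e_k$, and that of $z^{-M}$ is its conjugate. At $M=0$ it is at least $|e_0|^2=1$. For any $M$ its modulus is at most $16^n\max_I\prod_{j\in I}|\mu_j|$, where $I$ runs over sets of $|M|$ indices. The partition functions $\mathcal Z_M$ at fixed $M$ therefore satisfy
\[
\mathcal Z_M\le16^ne^{-\beta m|M|}\mathcal Z_0 .
\]
Taking $\beta\to\infty$ at fixed $n$ removes the prefactor and gives $E(M)-E(0)\ge m|M|$. In particular $E(0)=E_0$.

{\it Part (ii).} It suffices to show that any $k$ of the $|\mu_j|$ have a product at most $e^{-\beta(\varepsilon_1+\dots+\varepsilon_k)}$. This is an analogue of the majorization inequalities for symplectic eigenvalues~\cite{BJ}.

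For $V=0$ the $\lambda_j$ are the eigenvalues of $B_\ell\cdots B_1$ at $\omega=0$. Choose $k$ of them inside the unit circle. Let the $k$ columns of $R(0)$ span an invariant subspace with these eigenvalues. Evolve by $\dot R=-A(\tau)R$, where $A(\tau)$ runs periodically through the $A_l$.

By Eq.~(\ref{eq:diss}), the matrix $S=R^\dagger\cJ R$ is strictly decreasing. It tends to zero as $\tau\to\infty$, so it is positive definite. With $\tilde R=RS^{-1/2}$ we have
\[
\frac{d}{d\tau}\ln\det S=-2\Tr\tilde R^\dagger G\tilde R,\qquad
\tilde R_+^\dagger\tilde R_+=1+\tilde R_-^\dagger\tilde R_-\ge1 .
\]
The matrix $G$ commutes with $\cJ$, so $G=G_+\oplus G_-$. Polar decomposition of $\tilde R_+$ and Ky Fan's minimum principle show that the trace is at least the sum of the $k$ lowest eigenvalues of $G_+$.

The ratio $\det S(\beta)/\det S(0)$ is the product of the chosen $|\lambda_j|^2$, so integration over one period bounds that product. Reversing time and the sign of $\cJ$ gives the same bound, with $G_-$, for the $\mu_j$ that come from outside the circle. Multiplying the two bounds proves the claim.

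{\it Part (iii).} Set $z=e^y$ in Eq.~(\ref{eq:rep}) and differentiate twice at $y=0$. There each history has the positive weight $\Omega\prod_j|1+\mu_j|^2$. The first logarithmic derivative of the product is purely imaginary, so its square is nonpositive. The second logarithmic derivative is
\[
\sum_j2\,{\rm Re}\,\frac{\mu_j}{(1+\mu_j)^2}\le\frac{4ne^{-\beta m}}{(1-e^{-\beta m})^2}=\frac{n}{\sinh^2(\beta m/2)} .
\]
This proves the first inequality.

For the second, keep one variable $\zeta$ in the last slice and write $F(1,\zeta)=p_0+p_1\zeta$. Lemma~\ref{lem:LY} gives $|p_1|<|p_0|$. A history contributes $c_0(p_0-p_1)\overline{(p_0+p_1)}$ to $\Tr(1-2\nu_{x\sigma})e^{-\beta H}$. The real part of this is $c_0(|p_0|^2-|p_1|^2)>0$, so $\langle\nu_{x\sigma}\rangle\le\frac12$. Exchanging the two families gives the inequality for $b$. $\square$

\subsection{Consequences}

\subsubsection{One-Particle Density of States}

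Every ground state has $M=0$, and adding or removing a fermion gives $|M|=1$. At $T=0$ the one-particle density of states therefore vanishes for energies in $(-m,m)$. The energies for adding and for removing one fermion at $Q=0$ sum to at least $2m$. These quantities are accessible to photoemission~\cite{PE}.

A source $-\sum_r(j_rP_r+{\rm h.c.})$ only shifts $\Delta$ in the proof. Equation~(\ref{eq:main}) thus also holds with a field that selects a superfluid phase, uniformly in that field.

\subsubsection{Finite Temperature}

The spin susceptibility is $\beta\langle M^2\rangle$. By Eq.~(\ref{eq:thermal}), its value per site is $O(\beta e^{-\beta m})$ at low temperature, uniformly in the volume and the couplings. This holds in the critical region as well.

\subsubsection{Two-Orbital Model and Orbital Order}

The second model of Ref.~\cite{WI}, at $t'=0$, has the bands $\varepsilon_{\bf k}$ and $\varepsilon_{\bf k}+\Delta E$, with $\varepsilon_{\bf k}=-2t(\cos k_x+\cos k_y)$. It contains pairing $U$ and an on-site repulsion $W$ between equal spins in different orbitals. Measure energies from $\Delta E/2$, and multiply the lower orbital by $(-1)^{r_1+r_2}$. Up to a shift of the chemical potential, the model then has our form with
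\[
N=1,\qquad\eta=1,\qquad h=\varepsilon_{\bf k}+\Delta E/2,\qquad W_{x\sigma,y\sigma'}=W\delta_{xy}\delta_{\sigma\sigma'} .
\]
For $\Delta E>8t$ its one-particle gap is thus at least $\Delta E-8t$, for all $U,W\ge0$.

The mean field phase diagram of Ref.~\cite{WI} at $\Delta E=9t$ includes an orbital ordered insulator. In that state the upper orbital is more than half filled on one sublattice. Equation~(\ref{eq:thermal}) excludes this at every temperature. It does so even with a small staggered field that favors the order, because such a field preserves Eq.~(\ref{eq:cond}). A modulation that leaves the upper orbital at most half filled is not excluded.

\section{Band Insulator--BEC Superfluid Transition with Nearest-Neighbor Interaction}\label{sec:trans}

\subsection{Model}

We now show that the class of Sec.~\ref{sec:gap} contains a transition with short-range interactions. The methods are those of Refs.~\cite{DLS,FILS,KLS}. We use flux $\pi$ as in Refs.~\cite{Lieb94,Koma}, and a staggered potential as in Ref.~\cite{ALSSY}.

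Take a periodic hypercubic lattice in $d\ge2$ dimensions, with side $L\ge6$ and $L\equiv2\pmod4$. For each $i$ and $\sigma$, let
\[
h_{rr}=m\eta_r,\qquad \eta_r=(-1)^{r_1+\dots+r_d},\qquad
h_{r,r+e_j}=h_{r+e_j,r}=t(-1)^{r_1+\dots+r_{j-1}},
\]
with $t>0$ and all other entries zero. Then $g^\sigma=m$. The bands are $\pm\varepsilon_{\bf k}$, with
\[
\varepsilon_{\bf k}=\Bigl(m^2+4t^2\sum_j\cos^2k_j\Bigr)^{1/2}\le\varepsilon_{\max}\equiv(m^2+4dt^2)^{1/2}.
\]
The band gap of the infinite lattice is exactly $2m$.

Set $V=W=0$ and $U_{rr'}=(U/N)K_{rr'}$. Here $K_{rr}=\frac12$, $K_{rr'}=1/(4d)$ for nearest neighbors, and $K_{rr'}=0$ otherwise. The eigenvalues of $K$ are $(1+\gamma_{\bf q})/2\ge0$, where $\gamma_{\bf q}=d^{-1}\sum_j\cos q_j$. Theorem~\ref{th:gap} therefore applies.

The order parameter is $\psi^2=\liminf_{L\to\infty}\psi_L^2$, with
\[
\psi_L^2=\frac{\langle(\sum_rX_r)^2+(\sum_rY_r)^2\rangle}{(NN_{\rm s})^2}.
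\]
At $T=0$ the limit $\beta\to\infty$ is taken first. Writing $\int$ for the normalized Brillouin zone average, we define
\[
\frac1{U_{\rm MF}}=\int\frac1{\varepsilon_{\bf k}},\qquad
E_{\rm c}(U)=\max_\Delta\Bigl[2\int\Bigl(\sqrt{\varepsilon_{\bf k}^2+\Delta^2}-\varepsilon_{\bf k}\Bigr)-\frac{\Delta^2}U\Bigr],\qquad
R_d=\int\frac{1+\gamma_{\bf q}}{1-\gamma_{\bf q}} .
\]
The mean field condensation energy $E_{\rm c}$ is positive exactly when $U>U_{\rm MF}$. The integral $R_d$ is finite for $d\ge3$.

\begin{theorem}\label{th:trans}
(a) There is $U_1>0$ such that, for $U<U_1$, the ground state is unique and gapped uniformly in $L$, and $\psi=0$ at $T=0$.

(b) Let $T=0$ and $d\ge2$, or $T>0$ and $d\ge3$. If $w_0=[E_{\rm c}(U)-4T\ln2]/U\ge0$, then
\begin{equation}
\psi^2\ge w_0-\frac{0.9}N\sqrt{w_0+\frac{2\varepsilon_{\max}}U}-\frac{R_dT}{NU}, \label{eq:lro}
\end{equation}
where the last term is absent at $T=0$. In the ground state,
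\begin{equation}
\psi^2\ge1-\frac{0.9}N-\frac{2\varepsilon_{\max}}U . \label{eq:simple}
\end{equation}

(c) If the ground state is unique with gap $\delta_L$, then $\delta_L\psi_L^2\le2(\varepsilon_{\max}+U)/(NN_{\rm s})$ at $T=0$.
\end{theorem}

\subsection{Infrared Bound and Long-Range Order}

\subsubsection{Reflection Positivity}

For a real field $f_r$, define $H(f)$ by replacing $X(1-K)X$ with $(X-f)(1-K)(X-f)$ in
\[
H_U=\frac UN\Bigl[-\sum_rX_r^2+X(1-K)X-YKY\Bigr].
\]
Here $v(1-K)v=(4d)^{-1}\sum_{\rm bonds}(v_r-v_{r'})^2$. Let $\mathcal Z(f)=\Tr e^{-\beta H(f)}$. We claim that $\mathcal Z(f)\le\mathcal Z(0)$.

Consider the reflection $\vartheta:r_j\to1-r_j$, with right half $1\le r_j\le L/2$. Let $\tilde c$ be a real representation of the fermion operators of the left half, with parity operator $\Pi$. For $c=a,b$, represent the operators at left sites $l$ and right sites $r$ by
\[
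c_l=\Pi\tilde c_l\otimes1,\qquad
c_r=\pm\chi_r\,\Pi\otimes\tilde c^\dagger_{\vartheta r},\qquad
\chi_r=(-1)^{r_1+\dots+r_j},
\]
with the upper sign for $a$ and the lower sign for $b$.

On bonds inside the right half, $-\chi_r\chi_{r'}h_{rr'}=h_{\vartheta r,\vartheta r'}$. Also $\eta_{\vartheta r}=-\eta_r$. The two halves therefore have the same band Hamiltonian in terms of $\tilde c$. Because $L/2$ is odd, every hopping term that crosses a reflection plane becomes $-t(\tilde c^\dagger\otimes\tilde c^\dagger+\tilde c\otimes\tilde c)$. The pair operators become
\[
X_l=-\tilde X_l\otimes1,\quad X_r=-1\otimes\tilde X_{\vartheta r},\quad
Y_l=-\tilde Y_l\otimes1,\quad Y_r=-1\otimes\overline{\tilde Y_{\vartheta r}} .
\]
It follows that
\[
-\beta H(f)=\mathcal A(f^{\rm L})\otimes1+1\otimes\overline{\mathcal A(f^{\rm R})}+\sum_k\mathcal C_k(f^{\rm L})\otimes\overline{\mathcal C_k(f^{\rm R})}.
\]
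Here $f^{\rm L}$ and $f^{\rm R}$ are the reflection-symmetric fields that agree with $f$ on the left and on the right. The $\mathcal C_k$ are positive multiples of $\tilde c$, $\tilde c^\dagger$, $\tilde X+f$ and $\tilde Y$ at the boundary sites.

The Trotter formula and the Schwarz inequality now give $\mathcal Z(f)^2\le\mathcal Z(f^{\rm L})\mathcal Z(f^{\rm R})$~\cite{FILS}. Other positions of the planes change only the overall sign of $\chi_r$.

The function $\mathcal Z$ depends only on differences of $f$ and vanishes when they diverge, so it has a maximum. Choose a maximizer with the fewest bonds on which $f$ is not constant. If such a bond existed, reflecting across it would give a maximizer with fewer of them. The maximizer is therefore constant, which proves the claim.

\subsubsection{Proof of Theorem \ref{th:trans}}

Let $f$ be a normalized real sine or cosine mode of momentum ${\bf q}$, and put $X_f=\sum_rf_rX_r$. For ${\bf q}\ne0$, expanding $\mathcal Z(\epsilon f)\le\mathcal Z(0)$ to second order bounds the Duhamel function:
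\begin{equation}
(X_f,X_f)\le\frac{NT}{U(1-\gamma_{\bf q})}. \label{eq:IR}
\end{equation}
The spectral representation, $x\coth x\le1+|x|$ and the Schwarz inequality give
\begin{equation}
\langle X_f^2\rangle\le(X_f,X_f)+\tfrac12\sqrt{\beta(X_f,X_f)\,C_f},\qquad
C_f=\langle[X_f,[H,X_f]]\rangle. \label{eq:FB}
\end{equation}

We next estimate $C_f$. For each of the $2N$ orbital species, the band term contributes
\[
\mp\tfrac14\Psi^\dagger\bigl[(f^2h+2fhf+hf^2)\otimes\tau_z\bigr]\Psi ,
\]
where $f$ is read as a diagonal matrix and $\tau_z$ acts on the two components of $\Psi$. The matrix $f^2h+2fhf+hf^2$ has trace norm at most $4\varepsilon_{\max}$, so this operator has norm at most $\varepsilon_{\max}$. The interaction contributes
\[
\frac UN\sum_{rr'}K_{rr'}\bigl[(f_r^2+f_{r'}^2)Y_rY_{r'}-2f_rf_{r'}Z_rZ_{r'}\bigr],
\]
and the $ZZ$ part is nonpositive because $K\ge0$. Define
\[
w=\frac{\langle XKX+YKY\rangle}{N^2N_{\rm s}}\le1+\frac1N,\qquad y=\frac{2\varepsilon_{\max}}U .
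\]
Charge conservation gives $\langle XKX\rangle=\langle YKY\rangle$. Averaging over the modes belonging to $\pm{\bf q}$ replaces $f_r^2$ by $1/N_{\rm s}$. The averaged $C_f$ is therefore at most $NU(w+y)$.

Insert these bounds into the mode expansion of $w$. By concavity of the square root,
\begin{equation}
w\le\psi_L^2+\frac{\sqrt{w+y}}{N}\,\frac1{N_{\rm s}}\sum_{{\bf q}\ne0}\frac{1+\gamma_{\bf q}}{2\sqrt{1-\gamma_{\bf q}}}
+\frac T{NU}\,\frac1{N_{\rm s}}\sum_{{\bf q}\ne0}\frac{1+\gamma_{\bf q}}{1-\gamma_{\bf q}} . \label{eq:sum}
\end{equation}
The first normalized sum tends to
\[
I_d=\int\bigl[(1-\gamma)^{-1/2}-\tfrac12(1-\gamma)^{1/2}\bigr].
\]
The integrand is convex in $\gamma$, and $\gamma$ in $d$ dimensions is an average of its two-dimensional versions. Hence $I_d\le I_2$.

To bound $I_2$, let $c_k=4^{-k}\binom{2k}k$, which is at most $(\pi k)^{-1/2}$ for $k\ge1$. In two dimensions $\int\gamma^{2k}=c_k^2$, so
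\[
\int(1-\gamma)^{-1/2}=\sum_{k\ge0}c_{2k}c_k^2\le1+\frac{\zeta(3/2)}{\sqrt2\,\pi^{3/2}}<\frac43 .
\]
Since $\int(1-\gamma)=1$ and $\int(1-\gamma)^2=5/4$, H\"older's inequality gives $\int(1-\gamma)^{1/2}\ge2/\sqrt5$. Thus $I_d<4/3-1/\sqrt5<0.9$.

It remains to bound $w$ from below. Since $K\ge0$ and its rows sum to one,
\[
H\le H_0-2\Delta\sum_rX_r+NN_{\rm s}\Delta^2/U
\]
for every real $\Delta$. Up to corrections that vanish as $L\to\infty$, this gives
\[
\frac{E_0}{NN_{\rm s}}\le-2\int\varepsilon_{\bf k}-E_{\rm c},\qquad\text{while}\qquad
\frac{\langle H_0\rangle}{NN_{\rm s}}\ge-2\int\varepsilon_{\bf k}.
\]
The entropy is at most $4NN_{\rm s}\ln2$, so $\langle H\rangle\le E_0+4NN_{\rm s}T\ln2$. Since $\langle H_U\rangle=-UNN_{\rm s}w$, we obtain $\liminf w\ge w_0$.

The function $w-(0.9/N)\sqrt{w+y}$ is convex and negative at $w=0$. It is therefore increasing wherever it is positive, and Eq.~(\ref{eq:sum}) implies Eq.~(\ref{eq:lro}). At $T=0$, the choice $\Delta=U$ gives $w_0\ge1-y$, which yields Eq.~(\ref{eq:simple}). This proves (b).

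For (c), take the constant mode $f$. The operator $X_f$ changes $Q$ by $\pm2$, so it maps the unique ground state to an orthogonal vector. The variational principle gives $\delta_L\langle X_f^2\rangle\le C_f/2$, as in Ref.~\cite{TW}. Now use $\langle X_f^2\rangle=N^2N_{\rm s}\psi_L^2/2$ and $C_f\le2N(\varepsilon_{\max}+U)$.

For (a), we use the stability theorem of Refs.~\cite{DS,Hastings}. A finite-range free-fermion Hamiltonian with a unique, uniformly gapped ground state keeps these properties under a sufficiently weak finite-range even interaction, with a threshold independent of the volume. It applies because $H_0$ has a gap of at least $m$. Part (c) then gives $\psi=0$. $\square$

\subsection{Character of the Transition}

Already with two orbitals ($N=1$), Eq.~(\ref{eq:simple}) proves ground state order for $U>20\varepsilon_{\max}$. Equation~(\ref{eq:lro}) proves it for every $U>U_{\rm MF}$ once $N$ is large enough. For $d\ge3$ the order persists at small $T>0$ in both cases.

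Let $U_{\rm c}$ be the upper end of the weak coupling interval on which the ground state is unique and uniformly gapped for large $L$. Theorem~\ref{th:trans} gives
\[
0<U_{\rm c}\le20\varepsilon_{\max},\qquad\limsup_{N\to\infty}U_{\rm c}\le U_{\rm MF}.
\]
By Theorem~\ref{th:gap} and spin rotation symmetry, every excitation below energy $m$ is a spin singlet with an even number of fermions. This holds at every $U$, including $U_{\rm c}$. The insulator is therefore destroyed by bosonic excitations alone, which is the precise sense in which the transition is of BEC type.

\section{Asymmetric Bands}\label{sec:asym}

The $s$ and $p$ bands of a simple optical lattice are not mirror images of each other, and Eq.~(\ref{eq:fact}) fails for them. For narrow bands, a weaker bound follows from Grover's worldline method~\cite{Grover}. Only the comparison in Eq.~(\ref{eq:block}) has to be added to his argument.

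Take any finite set of orbitals $x$, with levels $\xi_x$ measured from the chemical potential and hoppings $t_{xy}$. Include $H_U$, with $P_r$ summed over the orbitals at $r$, and Hubbard attractions $V_x\ge0$. Let $\xi=\min_x|\xi_x|$, and let $\bar t$ be the operator norm of the matrix $|t_{xy}|$.

\begin{proposition}
If $\xi>(1+\sqrt2)\bar t$, then for all $M\ne0$ and all such interactions,
\[
E(M)-E_0\ge\sqrt{(\xi-\bar t)^2-2\bar t^2}.
\]
\end{proposition}

{\it Proof.} All terms except the hopping conserve $n_{x\uparrow}-n_{x\downarrow}$ on each orbital. In the expansion in hopping, the singly occupied orbitals thus trace closed curves, directed forward in time for $\uparrow$ and backward for $\downarrow$. Their winding numbers add up to $M$. Fixing one curve and resumming the rest gives
\[
\Tr|M|e^{-\beta H}=\sum_{\rm curves}k\,\Tr\bigl[\operatorname{sgn}(M)\,\mathcal U_p\mathcal T_p\cdots\mathcal T_1\mathcal U_0\bigr],
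\]
where $k$ is the winding number and the sum includes integration over the hopping times.

Here $\mathcal U_j=\mathcal P_je^{-\delta_j\mathcal P_jH\mathcal P_j}$. The projector $\mathcal P_j$ fixes the spins on the set $S_j$ that the curve occupies during an interval of length $\delta_j$. The projected hop $\mathcal T_j$ has norm $|t_{xy}|$ if the curve keeps its time direction, and $\sqrt2|t_{xy}|$ if it reverses.

Let $\mathcal P'_j$ instead make each $x\in S_j$ empty if $\xi_x>0$, and doubly occupied if $\xi_x<0$. Under either projection, hopping and pair transfer involving $S_j$ vanish. The two projected Hamiltonians therefore differ by a constant. That of $\mathcal P'_j$ is lower by $\sum_{x\in S_j}[|\xi_x|+(U_{rr}+V_x)/2]$, where $r$ is the site of $x$. Peierls' inequality then gives
\begin{equation}
\Tr\mathcal P_je^{-\beta\mathcal P_jH\mathcal P_j}\le e^{-\beta\xi|S_j|}\Tr e^{-\beta H}. \label{eq:block}
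\end{equation}
Apply H\"older's inequality with exponents $\beta/\delta_j$. The trace for one curve, divided by $\Tr e^{-\beta H}$, is at most $e^{-\xi(\ell_++\ell_-)}\prod_j\|\mathcal T_j\|$ in modulus. Here $\ell_\pm$ are its forward and backward lengths, with $\ell_+-\ell_-=k\beta$.

Choose $0<u<\sqrt{(\xi-\bar t)^2-2\bar t^2}$. For $k>0$, write the exponential as $e^{-uk\beta}e^{-(\xi-u)\ell_+-(\xi+u)\ell_-}$. Absorb the factor $k$ by starting the curve at any of its crossings of time zero. Integrate over all segment lengths but the last, which is fixed by $k$, and sum over positions. The result is bounded by $e^{-uk\beta}$ times a geometric series in
\[
\bar t\begin{pmatrix}(\xi-u)^{-1}&0\\0&(\xi+u)^{-1}\end{pmatrix}\begin{pmatrix}1&\sqrt2\\\sqrt2&1\end{pmatrix}.
\]
Our choice of $u$ makes the spectral radius of this matrix less than one. Negative $k$ is treated in the same way. Hence $\langle|M|\rangle\le C/(e^{u\beta}-1)$ with $C$ independent of $\beta$. Letting $\beta\to\infty$ gives $E(M)-E_0\ge u$. $\square$

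This estimate does not replace Theorem~\ref{th:gap}. In the two-orbital model it requires $W=0$ and $\Delta E>8(1+\sqrt2)t$. Theorem~\ref{th:gap} gives the sharp constant for all $\Delta E>8t$ and $W\ge0$.

\section{Summary}\label{sec:sum}

We have treated the band insulator-superfluid transition with all pair fluctuations included. The results are the following.

\noindent(1) For particle-hole symmetric bands satisfying Eq.~(\ref{eq:cond}), the one-particle gap is at least $2m$ at every coupling. This turns the retained gap of Ref.~\cite{WI} into a sharp inequality for interactions of any range.

\noindent(2) A nearest-neighbor model in this class has a gapped insulating phase and a superfluid phase in every dimension $d\ge2$. Only bosonic excitations become gapless between them.

\noindent(3) The spin susceptibility is activated, and the upper orbitals are never more than half filled. The latter rules out the mean field orbital ordered insulator in the band insulating regime of the two-orbital model.

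\noindent(4) For asymmetric narrow bands, a smaller gap persists at every coupling.

Several questions remain. We have not shown that the transition is unique or continuous. The sharp bound is unproved for wide asymmetric bands and for the contact interaction of the continuum gas. The reentrance reported in Ref.~\cite{WI} relies on band asymmetry, and our results do not decide whether it survives fluctuations.

\end{document}
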